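\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notes}{Notes}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\w}{\wedge}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Nt}{\tilde{N}(t)}
\newcommand{\st}{{*}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Desingularization of Coassociative Conical Singularities without Weighted Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $N$ be a compact coassociative 4-fold with conical singularities in a 7-manifold with a closed $\Gt$ structure. Lotay proved that $N$ can be smoothed by gluing in asymptotically conical coassociative 4-folds of rate less than $-2$. We give a short proof of this theorem. The unknown is an exact 2-form, and the error is measured by the $L^2$ norm of a primitive. The one global estimate needed for the linearised operator then follows from Stokes' Theorem, with constant~$1$. No elliptic theory on noncompact manifolds is used, and neither is the hypothesis that the links have $b^1=0$.
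\end{abstract}

\section{Introduction}

\emph{Coassociative} 4-folds, introduced by Harvey and Lawson \cite{HL}, are the 4-dimensional submanifolds on which the 3-form $\varphi$ of a $\Gt$ structure vanishes. McLean \cite{McLean} described the deformations of compact ones. Lotay developed the corresponding theories for those with conical singularities (CS) \cite{LotayCS} and for asymptotically conical (AC) ones in $\R^7$ \cite{LotayAC}. In \cite{Lotay} he showed that the latter can be used to desingularize the former. This article gives a simpler proof of that result.

\subsection{Motivation}

The proof in \cite{Lotay} is modelled on Joyce's desingularization of special Lagrangians \cite{JoyceSL}. Its core is an inequality $\|\alpha\|_{L^2}\leq c\|d\alpha\|_{L^{4/3}}$, uniform in the gluing parameter, for self-dual 2-forms orthogonal to an approximate kernel. Proving and applying it takes Fredholm theory in weighted Sobolev spaces on the CS and AC pieces, the identification of their $L^2$ harmonic forms, a Mayer--Vietoris count and a logarithmic cut-off. Lotay's sequel \cite{LotayObs} reaches rates $\lambda<-\frac12$ under a matching condition, and Englebert \cite{Englebert} treats Cayley submanifolds. Both also rest on weighted Fredholm theory on the pieces.

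All of this analysis can be replaced by one observation. If $\omega$ is an exact 2-form on a compact oriented Riemannian 4-manifold and $d\st\omega=d\beta$, then
\begin{equation}\label{key}
\|\omega\|_{L^2}^2=\int\omega\w\st\omega=\int\omega\w\beta\leq\|\omega\|_{L^2}\|\beta\|_{L^2}.
\end{equation}
We set up the coassociative equation so that its linearisation is exactly $d\st$ on exact 2-forms. The gluing error and the nonlinear terms both have explicit primitives, so \eqref{key} applies to them. The remaining estimates are local, and need no weights once the ambient metric is rescaled by a constant.

Several ingredients are borrowed. The approximate solution, including the radius of the neck, is that of \cite{Lotay}. The deformation map and the use of Hodge theory to invert its linearisation go back to \cite{McLean}; see also \cite[\S2]{Lotay} and \cite[Lemma 3.3]{DP}. Combining an integral estimate with local elliptic estimates is a feature of \cite{JoyceSL,Lotay}. The idea of obtaining the integral estimate for an exact form by integration by parts comes from Joyce's construction of torsion-free $\Gt$ structures \cite[Chapter 11]{JoyceBook}. Radial primitives on cones are a standard tool; compare \cite{Karigiannis}. Our contribution is a formulation of the coassociative problem in which these elementary tools suffice.

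\subsection{Summary}

In \S\ref{s2} we recall coassociative geometry and prove two elementary lemmas, and \S\ref{s3} defines CS and AC 4-folds. In \S\ref{s4} we build the approximate solution $\Nt$ and show that its local geometry is bounded at scale $t$. The deformation map is defined in \S\ref{s5}, and its linearisation is estimated in \S\ref{s6}. In \S\ref{s7} we find a small primitive for $\varphi|_{\Nt}$ and apply the Contraction Mapping Theorem. Finally, \S\ref{s8} completes the proof of the following result.

\begin{thm}\label{main}
Let $(M,\varphi,g)$ be a $\varphi$-closed 7-manifold, and let $N\subseteq M$ be a CS coassociative 4-fold with singular points $z_1,\ldots,z_s$ and cones $C_1,\ldots,C_s$. For each $i$, let $A_i\subseteq\R^7$ be a coassociative 4-fold which is AC to $C_i$ with rate $\lambda_i<-2$. Then, for some $\tau>0$, there is a smooth family $\{N'(t):t\in(0,\tau)\}$ of compact, nonsingular, embedded coassociative 4-folds in $M$ converging to $N$ as currents when $t\to0$. Each $N'(t)$ is diffeomorphic to the manifold $\Nt$ of Definition \ref{glue}, in which a compact subset of $N$ is joined to a compact subset of each $A_i$ by a portion of $C_i$.
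\end{thm}

\begin{remark}
This is \cite[Theorem 1.1]{Lotay} without its hypothesis that the links of the $C_i$ have $b^1=0$. Links with $b^1\neq0$ are already allowed in \cite{LotayObs}, so what is new here is the proof. We do not treat the rates $\lambda\geq-2$ considered there.
\end{remark}

\begin{notes}
(a) Convergence as currents means that $\int_{N'(t)}\xi\to\int_N\xi$ for every smooth compactly supported 4-form $\xi$ on $M$. (b) Submanifolds are embedded and have no boundary. (c) The H\"older exponent is $a=\frac12$ throughout.
\end{notes}

\section{Coassociative 4-folds}\label{s2}

\subsection{Basic definitions}

On $\R^7$, with Euclidean metric $g_0$, put
$$\varphi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.$$

\begin{dfn}
A \emph{$\varphi$-closed 7-manifold} $(M,\varphi,g)$ is an oriented 7-manifold with a closed 3-form $\varphi$ and a metric $g$, which on each tangent space correspond to $(\varphi_0,g_0)$ under an oriented isomorphism with $\R^7$. A 4-dimensional submanifold $P$ is \emph{coassociative} if $\varphi|_P=0$ and $P$ is oriented so that $\st\varphi|_P>0$.
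\end{dfn}

On a 4-plane where $\varphi$ vanishes, $\st\varphi$ is plus or minus the volume form \cite[Chapter IV]{HL}, so this orientation always exists. The cross product is defined by $g(u\times v,w)=\varphi(u,v,w)$. By \cite[\S2.4]{Bryant}, it satisfies
\begin{equation}\label{cross}
g(u\times v,\,w\times x)=g(u,w)g(v,x)-g(u,x)g(v,w)+\st\varphi(u,v,w,x).
\end{equation}
Except in the symbol $\st\varphi$, the Hodge star will be that of a 4-manifold.

\subsection{Elementary results for 4-folds}

The first lemma turns 2-forms into vector fields along a submanifold which need not be coassociative. We do not ask for the vector fields to be normal, and this lets us work with the induced metric.

\begin{lemma}\label{J}
Let $P\subseteq M$ be an oriented 4-dimensional submanifold with $\st\varphi|_P=q\vol_P$, where $q>0$. Define $J:\Lambda^2T^*P\to TM|_P$, using any orthonormal frame $e_1,\ldots,e_4$ of $P$, by
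$$J\omega=\frac1{1+q}\sum_{i<j}(\omega+\st\omega)(e_i,e_j)\,e_i\times e_j.$$
Then $(J\omega\hook\varphi)|_P=\omega+\st\omega$.
\end{lemma}

\begin{proof}
For a 2-form $\alpha$, let $v=\sum_{i<j}\alpha(e_i,e_j)\,e_i\times e_j$. By \eqref{cross},
$$\varphi(v,e_k,e_l)=g(v,e_k\times e_l)=(\alpha+q\,\st\alpha)(e_k,e_l).$$
Now take $\alpha=\omega+\st\omega$, which is self-dual.
\end{proof}

\begin{dfn}
Let $P$ be a compact oriented Riemannian 4-manifold and let $k\geq2$. Write $X^k$ for the exact 2-forms of class $C^{k,a}$ and $Y^k$ for the exact 3-forms of class $C^{k-1,a}$. These are closed subspaces of H\"older spaces, and do not depend on the metric. Put $X=X^2$ and $Y=Y^2$.
\end{dfn}

\begin{lemma}\label{hodge}
The map $L:X\to Y$, $L\omega=d\st\omega$, is bijective. If $\beta$ is a $C^1$ 2-form with $d\beta=L\omega$, then $\|\omega\|_{L^2}\leq\|\beta\|_{L^2}$.
\end{lemma}

\begin{proof}
Since $\omega$ is exact and $\st\omega-\beta$ is closed, Stokes' Theorem gives \eqref{key}. Taking $\beta=0$ shows that $L$ is injective. By Hodge theory, each $\gamma\in Y$ equals $dd^*\eta=-d\st d\st\eta$ for a 3-form $\eta$ of class $C^{3,a}$. Thus $\gamma=L(-d\st\eta)$.
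\end{proof}

\section{Conical singularities and asymptotically conical behaviour}\label{s3}

We use the definitions of \cite[\S3]{Lotay}. A compact 3-dimensional submanifold $\Sigma\subseteq\mathcal S^6$ is the \emph{link} of a cone $C=(0,\infty)\times\Sigma$, embedded in $\R^7$ by $\iota(r,\sigma)=r\sigma$. Norms and derivatives on $C$ are taken with the cone metric. We call an $\R^7$-valued function $u$ on part of $C$ \emph{normal} if $u(r,\sigma)\perp T_{r\sigma}C$ everywhere. Let $B^n_r$ be the open ball of radius $r$ about $0$ in $\R^n$.

\begin{dfn}
A compact connected set $N\subseteq M$ is a \emph{CS coassociative 4-fold}, with distinct singular points $z_1,\ldots,z_s$, cones $C_i=(0,\infty)\times\Sigma_i$ and rate $\mu\in(1,2)$, if $N\setminus\{z_1,\ldots,z_s\}$ is a coassociative submanifold and the following data exist.
\begin{itemize}
\item[(a)] Charts $\chi_i:B^7_{\epsilon_M}\to M$ with disjoint images, such that $\chi_i(0)=z_i$ and $\chi_i^*\varphi=\varphi_0$ at $0$.
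\item[(b)] Maps $\Phi_i:(0,\epsilon)\times\Sigma_i\to B^7_{\epsilon_M}$ such that $\chi_i\circ\Phi_i$ is a diffeomorphism onto $U_i\setminus\{z_i\}$, for an open neighbourhood $U_i$ of $z_i$ in $N$. The function $\Phi_i-\iota$ is normal, and $|\nabla^j(\Phi_i-\iota)|=O(r^{\mu-j})$ as $r\to0$, for all $j\geq0$.
\end{itemize}
We write $K_N$ for the compact set $N\setminus\bigcup_iU_i$.
\end{dfn}

\begin{dfn}
A closed submanifold $A\subseteq\R^7$ is \emph{AC to $C$ with rate $\lambda<1$} if its ends are parametrized by a diffeomorphism $\Phi_A:(R,\infty)\times\Sigma\to A\setminus K_A$, where $K_A$ is compact, $\Phi_A-\iota$ is normal and $|\nabla^j(\Phi_A-\iota)|=O(r^{\lambda-j})$ as $r\to\infty$, for all $j\geq0$.
\end{dfn}

The dilates $tA$ converge smoothly to $C$ away from the origin as $t\to0$. Hence $C$ is coassociative if $A$ is.

\section{Desingularization: stage 1}\label{s4}

\subsection{Constructing $\Nt$}

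Assume the hypotheses of Theorem \ref{main} and put $\lambda=\max_i\lambda_i<-2$. Every construction near a singular point is carried out at all the $z_i$ at once. We therefore drop the index and write $z,\chi,\Phi_N,C,\Sigma,A$. The parameter $t$ lies in $(0,\tau)$, where $\tau$ will be decreased finitely many times. Constants implied by $O(\cdot)$ are independent of $t$. Fix $\nu$ and define the neck radius $\rho$ by
$$\frac3{\mu+2}<\nu<1,\qquad\rho=t^\nu.$$

The ends of $N$ and $tA$ are the graphs over $C$ of the normal functions $u_N=\Phi_N-\iota$ and $u_{tA}(r,\sigma)=t\Phi_A(r/t,\sigma)-r\sigma$. After decreasing $\epsilon$ and increasing $R$, we have
\begin{equation}\label{decay}
|\nabla^ju_N|=O(r^{\mu-j})\ \text{ for }r<\epsilon,\qquad
|\nabla^ju_{tA}|=O(t^{1-\lambda}r^{\lambda-j})\ \text{ for }r>Rt.
\end{equation}
As $\Sigma$ is compact, there is $b\in(0,1)$ such that the normal vectors of length less than $br$ give a tubular neighbourhood of $C$. We may assume that $|u_N|$ and $|u_{tA}|$ are less than $br$, and that $Rt<\rho<2\rho<\epsilon$.

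\begin{dfn}\label{glue}
Fix a smooth $h:\R\to[0,1]$ equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$, and put $h_t(r)=h(r/\rho)$. On $(Rt,\epsilon)\times\Sigma$ set
$$u_t=(1-h_t)u_{tA}+h_tu_N,\qquad\Phi_t=\iota+u_t.$$
Define
$$\Nt=\chi(tK_A)\cup\chi\Phi_t\big((Rt,\epsilon)\times\Sigma\big)\cup K_N.$$
Its \emph{inner part} consists of $\chi(tK_A)$ and the points with $r\leq\rho$. Its \emph{neck} is given by $\rho\leq r\leq2\rho$. Its \emph{outer part} consists of $K_N$ and the points with $r\geq2\rho$.
\end{dfn}

Choose $R'$ and $\epsilon'$ with $K_A\subseteq B^7_{R'}$ and $K_N\cap\chi(B^7_{\epsilon'})=\emptyset$. Since $r\leq|\Phi_t|\leq2r$, for small $t$ the set $\Nt$ has the following description in the coordinate $y$ given by $\chi$.
\begin{itemize}
\item[(i)] In $\{|y|<\rho\}$ it coincides with $tA$.
\item[(ii)] In $\{R't<|y|<\epsilon'\}$ it coincides with the graph of $u_t$, which lies in the tubular neighbourhood of $C$.
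\item[(iii)] Outside the balls $\{|y|\leq4\rho\}$ it coincides with $N$.
\end{itemize}
These open regions cover $M$, so $\Nt$ is a compact embedded submanifold. The same description shows that $\{(t,x):x\in\Nt\}$ is a manifold on which $t$ is a proper submersion to $(0,\tau)$. By Ehresmann's Theorem, the $\Nt$ are the images of a smooth family of embeddings of one compact manifold.

\subsection{Bounded geometry}

\begin{dfn}\label{bounded}
A compact oriented 4-dimensional submanifold $P$ of $(M,\varphi,g)$ has \emph{geometry bounded by $\Gamma$} if $\st\varphi|_P\geq\frac12\vol_P$ and each $x\in P$ has a chart $\kappa_x:B^7_1\to M$ with $\kappa_x(0)=x$ and
$$\kappa_x^{-1}(P)=B^4_1\times\{0\},\qquad\kappa_x^*g\geq\Gamma^{-1}g_0,\qquad\|\kappa_x^*g\|_{C^{10}}+\|\kappa_x^*\varphi\|_{C^{10}}\leq\Gamma.$$
\end{dfn}

This gives no upper bound on the volume or diameter of $P$. We now magnify $M$ by putting $\varphi_t=t^{-3}\varphi$ and $g_t=t^{-2}g$. Then $(M,\varphi_t,g_t)$ is a $\varphi$-closed 7-manifold with the same coassociative 4-folds as $(M,\varphi,g)$.

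\begin{prop}\label{geom}
There is $\Gamma$ such that, for all small $t$, the submanifold $\Nt$, suitably oriented, has geometry bounded by $\Gamma$ in $(M,\varphi_t,g_t)$. Moreover, $\|\varphi_t|_{\Nt}\|_{C^2}\to0$ as $t\to0$, the norm being taken with $g_t$.
\end{prop}

\begin{proof}
Take any $t_n\to0$ and $x_n\in\tilde N(t_n)$. Passing to subsequences as needed, we may assume that $x_n\to x\in N$. Let $\chi$ be a chart centred at $x$ with $\chi^*\varphi=\varphi_0$ at $0$, namely the given chart if $x$ is singular. Put $y_n=\chi^{-1}(x_n)$ and $\chi_n(y)=\chi(y_n+t_ny)$. Then $\chi_n^*(\varphi_{t_n},g_{t_n})\to(\varphi_0,g_0)$ smoothly on compact sets.

We claim that a subsequence of $P_n=\chi_n^{-1}\big(\tilde N(t_n)\big)$ converges smoothly on compact sets, with multiplicity one, to a coassociative 4-fold $P_\infty\subseteq\R^7$. There are three cases.
\begin{itemize}
\item If $x$ is nonsingular, then by (iii) the limit is the tangent plane to $N$ at $x$.
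\item If $x$ is singular and $y_n/t_n\to y_\infty$, then by (i) the limit is $A-y_\infty$.
\item If $x$ is singular and $|y_n|/t_n\to\infty$, then $y_n=\Phi_{t_n}(r_n,\sigma_n)$ with $r_n\to0$, $r_n/t_n\to\infty$ and $\sigma_n\to\sigma$. Since $|\nabla^jh_t|=O(r^{-j})$, \eqref{decay} gives
$$r^{j-1}|\nabla^ju_t|=O\big((r/t)^{\lambda-1}+r^{\mu-1}\big).$$
By (ii), $r_n^{-1}\chi^{-1}\big(\tilde N(t_n)\big)$ therefore converges smoothly to $C$ near $\sigma$. We obtain $P_n$ from this set by moving $y_n/r_n\to\sigma$ to the origin and dilating by $r_n/t_n\to\infty$. So the limit is $T_\sigma C$.
\end{itemize}

Thus, in a fixed neighbourhood of $0$, the $P_n$ are graphs over $T_0P_\infty$ of smoothly convergent functions. Straightening these graphs and rescaling by a fixed factor gives charts at $x_n$ as in Definition \ref{bounded}, with a constant independent of $n$. As $P_\infty$ is coassociative, $\varphi_{t_n}|_{\tilde N(t_n)}$ and its first two covariant derivatives tend to $0$ at $x_n$, while the norm of $\st\varphi_{t_n}|_{\tilde N(t_n)}$ at $x_n$ tends to $1$.

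Every sequence $(t_n,x_n)$ has such a subsequence, so these conclusions hold uniformly on $\Nt$ as $t\to0$. In particular $\st\varphi$ vanishes nowhere on $\Nt$ for small $t$, and we use it to orient $\Nt$.
\end{proof}

\section{The deformation map}\label{s5}

In this section and the next, $P$ is any submanifold with geometry bounded by $\Gamma$ in any $\varphi$-closed 7-manifold $(M,\varphi,g)$, such that $\varphi|_P$ is exact. \emph{The positive constants $\delta_0,\delta_1,c_1,c_2$, and those implied by $O(\cdot)$, depend only on $\Gamma$.}

H\"older norms on $P$ are defined by the induced metric, using parallel transport along geodesics of length at most $1$. For $k\leq2$, the $C^{k,a}$ norm is equivalent to the supremum over $x$ of the $C^{k,a}$ norms in the charts $\kappa_x$, taken on either $B^4_{1/4}$ or $B^4_{1/2}$, with constants depending only on $\Gamma$. We give $X$ and $Y$ the norms
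\begin{align*}
\|\omega\|_X&=\|\omega\|_{C^{2,a}}+\|\omega\|_{L^2},\\
\|\gamma\|_Y&=\|\gamma\|_{C^{1,a}}+\inf\{\|\beta\|_{L^2}:\beta\in C^1,\ d\beta=\gamma\}.
\end{align*}
For fixed $P$ these are equivalent to the H\"older norms, by compactness and Hodge theory, so they are complete.

\begin{dfn}
For a 2-form $\omega$ on $P$ with $\|\omega\|_{C^1}<\delta_0$, define $f_\omega:P\to M$ and the \emph{deformation map} $F$ by
$$f_\omega(x)=\exp_x\big(J\omega(x)\big),\qquad F(\omega)=f_\omega^*\varphi.$$
\end{dfn}

For small $\delta_0$, the geodesics involved which start in $\kappa_x(B^4_{1/2})$ stay in the chart $\kappa_x$. There we have
\begin{equation}\label{local}
f_\omega(y)=E\big(y,\omega(y)\big),\qquad F(\omega)(y)=\mathcal F\big(y,\omega(y),\partial\omega(y)\big),
\end{equation}
with $E(y,0)=y$. The functions $E$ and $\mathcal F$ are smooth. By Definition \ref{bounded} and the geodesic equation, their $C^5$ norms are bounded in terms of $\Gamma$.

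\begin{lemma}\label{emb}
If $\delta_0$ is small enough, then $f_\omega$ is an embedding, $df_\omega$ has operator norm at most $2$, and $f_\omega^*(\st\varphi)>0$.
\end{lemma}

\begin{proof}
By \eqref{local}, $f_\omega$ is $O(\delta_0)$-close in $C^1$ to the inclusion on each $B^4_{1/2}$. This gives the two inequalities and shows that $f_\omega$ is an injective immersion on each $\kappa_x(B^4_{1/2})$. If $f_\omega(x)=f_\omega(x')$, then $x$ and $x'$ are at distance $O(\delta_0)$ in $M$. Hence $x'\in P\cap\kappa_x(B^7_{1/2})=\kappa_x(B^4_{1/2})$, and so $x'=x$.
\end{proof}

\begin{prop}\label{nonlin}
For each $k\geq2$, $F$ maps $\{\omega\in X^k:\|\omega\|_{C^1}<\delta_0\}$ smoothly into $Y^k$. Moreover $dF|_0=L$ and, for $\omega,\xi\in X$ with $\|\omega\|_X<\delta_0$,
$$\big\|dF|_\omega(\xi)-L\xi\big\|_Y\leq c_1\|\omega\|_X\|\xi\|_X.$$
\end{prop}

\begin{proof}
Composition with a smooth function is a smooth operation on H\"older spaces, so $F$ is smooth from $C^{k,a}$ to $C^{k-1,a}$ by \eqref{local}. Since $d\varphi=0$, Cartan's formula gives, for any 2-form $\xi$,
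$$dF|_\omega(\xi)=d(B_\omega\xi),\qquad
(B_\omega\xi)(v,w)=\varphi\Big(\tfrac{\partial}{\partial\ell}\big|_{\ell=0}f_{\omega+\ell\xi},\,df_\omega(v),\,df_\omega(w)\Big).$$
Hence $F(\omega)=\varphi|_P+d\int_0^1B_{\ell\omega}\omega\,d\ell$ is exact. By Lemma \ref{J}, $B_0\xi=\xi+\st\xi$. Thus $dF|_0(\xi)=d\xi+d\st\xi$, which is $L\xi$ for $\xi\in X$.

The expression $B_\omega\xi$ contains no derivative of $\xi$. Indeed, by \eqref{local}, $B_\omega$ is an endomorphism of $\Lambda^2T^*P$ whose entries are functions of $(y,\omega,\partial\omega)$ with bounded first derivatives. So $dF|_\omega(\xi)-L\xi$ has the primitive $(B_\omega-B_0)\xi$, and
$$\|(B_\omega-B_0)\xi\|_{L^2}=O\big(\|\omega\|_{C^1}\|\xi\|_{L^2}\big).$$

It remains to bound the H\"older norm. In each chart, $dF|_\omega$ is a first-order operator whose coefficients are first derivatives of $\mathcal F$ evaluated at $(y,\omega,\partial\omega)$. They differ from their values at $(y,0,0)$ by $O(\|\omega\|_{C^{2,a}})$ in $C^{1,a}$. Therefore $\|dF|_\omega(\xi)-L\xi\|_{C^{1,a}}=O(\|\omega\|_{C^{2,a}}\|\xi\|_{C^{2,a}})$.
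\end{proof}

\section{Elliptic estimates and regularity}\label{s6}

We use the classical interior Schauder theory for systems \cite{DN}, \cite[Chapter 6]{Morrey}, in the following form.

\begin{thm}\label{schauder}
Let $D$ be a linear second-order operator on $\R^n$-valued functions on $B^4_{1/2}$, with principal part $-S^{ij}\partial_i\partial_j$. Suppose there is $\vartheta>0$ with $\langle S^{ij}\zeta_i\zeta_jw,w\rangle\geq\vartheta|\zeta|^2|w|^2$ for all $\zeta$ and $w$. Let $u\in C^{2,a}$.
\begin{itemize}
\item[\emph{(a)}] There is $c$, depending only on $n$, $\vartheta$ and a $C^{0,a}$ bound for the coefficients, such that
$$\|u\|_{C^{2,a}(B^4_{1/4})}\leq c\big(\|Du\|_{C^{0,a}(B^4_{1/2})}+\|u\|_{L^2(B^4_{1/2})}\big).$$
\item[\emph{(b)}] If $Du$ and the coefficients are locally $C^{k,a}$, then $u$ is locally $C^{k+2,a}$.
\end{itemize}
\end{thm}

\begin{prop}\label{lin}
For all $\omega\in X$, $\|\omega\|_X\leq c_2\|L\omega\|_Y$.
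\end{prop}

\begin{proof}
Lemma \ref{hodge} gives $\|\omega\|_{L^2}\leq\|L\omega\|_Y$. As $\omega$ is closed, $\Delta\omega=dd^*\omega=-d\st L\omega$. Applying Theorem \ref{schauder}(a) to $\Delta$ in each chart and taking the supremum gives $\|\omega\|_{C^{2,a}}=O\big(\|L\omega\|_{C^{1,a}}+\|\omega\|_{L^2}\big)$.
\end{proof}

\begin{prop}\label{reg}
There is $\delta_1<\delta_0$ such that, if $\omega\in X$ satisfies $\|\omega\|_X\leq\delta_1$ and $F(\omega)=0$, then $\omega$ is smooth. For such $\omega$, any $\xi\in X$ with $dF|_\omega(\xi)\in Y^k$ lies in $X^k$.
\end{prop}

\begin{proof}
On all small 2-forms, closed or not, define
$$G(\omega)=d^*d\omega-d\st\big(F(\omega)-d\omega\big).$$
In each chart, $G(\omega)=-S^{ij}(y,\omega,\partial\omega)\partial_i\partial_j\omega+T(y,\omega,\partial\omega)$ with $S^{ij}$ and $T$ smooth. The linearisation of $G$ at $0$ is $d^*d-d\st d\st=\Delta$. So the $S^{ij}$ satisfy the hypothesis of Theorem \ref{schauder} when $\|\omega\|_{C^1}\leq\delta_1$, for a suitable $\delta_1$.

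The given $\omega$ is closed, so $G(\omega)=0$. If $\omega\in C^{k,a}$, then $S^{ij}$ and $T$, evaluated on $\omega$, are $C^{k-1,a}$. Hence $\omega\in C^{k+1,a}$ by Theorem \ref{schauder}(b), and $\omega$ is smooth by induction.

The operator $dG|_\omega$ now has smooth coefficients and principal part $-S^{ij}\partial_i\partial_j$. As $\xi$ is closed, $dG|_\omega(\xi)=-d\st\big(dF|_\omega(\xi)\big)$, which is $C^{k-2,a}$. Hence $\xi\in C^{k,a}$.
\end{proof}

\section{Desingularization: stage 2}\label{s7}

\subsection{Estimating $\varphi|_{\Nt}$}

The next result is the only place where $\lambda<-2$, rather than $\lambda<1$, is needed.

\begin{prop}\label{error}
The form $\varphi_t|_{\Nt}$ is exact, and $\|\varphi_t|_{\Nt}\|_Y\to0$ as $t\to0$, the norm being taken with $g_t$.
\end{prop}

\begin{proof}
By Proposition \ref{geom}, it suffices to find a primitive which tends to zero in $L^2$. We work with $\varphi$ and $g$, and rescale at the end.

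Let $\beta_0=\frac13\,y\hook\varphi_0$, where $y$ is the position vector on $\R^7$, so that $d\beta_0=\varphi_0$. The closed form $\chi^*\varphi-\varphi_0$ vanishes at $0$, so the Poincar\'e Lemma gives it a smooth primitive $\beta_1=O(|y|^2)$. Put $\beta=\beta_0+\beta_1$, so that $d\beta=\chi^*\varphi$.

The position vector is tangent to the coassociative cone $C$, so $\iota^*\beta_0=0$. Therefore $|(\iota+u)^*\beta_0|=O(|u|+r|\nabla u|)$ whenever $|u|/r$ and $|\nabla u|$ are bounded, with corresponding bounds on derivatives. Consider
$$\theta_A=(\iota+u_{tA})^*\beta_0\ \text{ for }r>Rt,\qquad\theta_N=(\iota+u_N)^*\beta\ \text{ for }r<\epsilon.$$
These forms are closed because $tA$ and $N$ are coassociative. By \eqref{decay} and $\mu<2$,
$$|\nabla^j\theta_A|=O(t^{1-\lambda}r^{\lambda-j}),\qquad|\nabla^j\theta_N|=O(r^{\mu-j}).$$

We integrate them radially. A closed 2-form on the cone can be written as $\theta=dr\w\theta'(r)+\theta''(r)$, where $\theta'(r)$ and $\theta''(r)$ are forms on $\Sigma$ with $\partial_r\theta''=d_\Sigma\theta'$. If $|\nabla^j\theta|=O(r^{m-j})$, then $\theta'=O(r^{m+1})$ and $\theta''=O(r^{m+2})$ in every $C^k(\Sigma)$. Since $\lambda<-2<\mu$, the integrals
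$$\eta_A=-\int_r^\infty\theta_A'(\ell)\,d\ell,\qquad\eta_N=\int_0^r\theta_N'(\ell)\,d\ell$$
converge, $\theta_A''$ tends to zero at $\infty$, and $\theta_N''$ tends to zero at $0$. Hence $d\eta_A=\theta_A$ and $d\eta_N=\theta_N$. In the cone metric, $|\eta_A|=O(t^{1-\lambda}r^{\lambda+1})$ and $|\eta_N|=O(r^{\mu+1})$.

Define a 2-form on $\Nt$ by
$$\psi=\begin{cases}
\beta_1|_{tA}&\text{on the inner part,}\\
\Phi_t^*\beta-d\big((1-h_t)\eta_A+h_t\eta_N\big)&\text{on the neck,}\\
0&\text{on the outer part.}
\end{cases}$$
The middle expression equals $\Phi_t^*\beta_1$ near $r=\rho$ and $0$ near $r=2\rho$, so $\psi$ is smooth. Since $\varphi_0|_{tA}=0$ and $\varphi$ vanishes on the outer part, $d\psi=\varphi|_{\Nt}$.

The bounds above and $|dh_t|=O(\rho^{-1})$ give $|\psi|=O(\rho^\mu+t^{1-\lambda}\rho^\lambda)$, and the support of $\psi$ has volume $O(\rho^4)$. The $L^2$ norm of a 2-form on a 4-manifold is unchanged by rescaling the metric. So the primitive $t^{-3}\psi$ of $\varphi_t|_{\Nt}$ satisfies
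\begin{align*}
\|t^{-3}\psi\|_{L^2(g_t)}&=O\big(t^{-3}\rho^{\mu+2}+(\rho/t)^{\lambda+2}\big)\\
&=O\big(t^{\nu(\mu+2)-3}+t^{(1-\nu)(-\lambda-2)}\big).
\end{align*}
Both exponents are positive.
\end{proof}

\subsection{The contraction map}

\begin{prop}\label{contract}
Let $P$ be as in \S\ref{s5}, and put $\delta=\min\{\delta_1,(2c_1c_2)^{-1}\}$. Suppose that $2c_2\|\varphi|_P\|_Y<\delta$. Then $F$ has exactly one zero $\omega\in X$ with $\|\omega\|_X\leq\delta$. This zero is smooth, it satisfies $\|\omega\|_X<\delta$, and $dF|_\omega:X^k\to Y^k$ is an isomorphism for every $k\geq2$.
\end{prop}

\begin{proof}
The zeros of $F$ are the fixed points of $\mathcal C(\omega)=\omega-L^{-1}F(\omega)$. On the closed ball of radius $\delta$ in $X$, Propositions \ref{nonlin} and \ref{lin} give
$$\big\|d\mathcal C|_\omega\big\|=\big\|L^{-1}(L-dF|_\omega)\big\|\leq c_1c_2\delta\leq\tfrac12.$$
Also $\|\mathcal C(0)\|_X\leq c_2\|\varphi|_P\|_Y<\delta/2$. So $\mathcal C$ is a contraction of the closed ball into its interior, and has a unique fixed point $\omega$. The map $dF|_\omega=L(1-d\mathcal C|_\omega)$ is an isomorphism from $X$ to $Y$. By Proposition \ref{reg}, $\omega$ is smooth and $dF|_\omega$ restricts to a bounded bijection from $X^k$ to $Y^k$.
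\end{proof}

\section{Desingularization: final stage}\label{s8}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Propositions \ref{geom} and \ref{error}, there is $\tau>0$ such that Proposition \ref{contract} applies to $\Nt\subseteq(M,\varphi_t,g_t)$ for all $t\in(0,\tau)$, with $\delta$ independent of $t$. Let $F_t$ be the deformation map and $\omega_t$ the resulting zero. By Lemma \ref{emb},
$$N'(t)=f_{\omega_t}\big(\Nt\big)$$
is a compact embedded coassociative 4-fold, and $f_{\omega_t}:\Nt\to N'(t)$ is an orientation-preserving diffeomorphism.

\emph{Smoothness in $t$.} Identify all the $\Nt$ with one manifold, using the smooth family of embeddings from \S\ref{s4}. The spaces $X^k$ and $Y^k$ are then independent of $t$. Locally, $F_t(\omega)$ is a smooth function of $(t,y,\omega,\partial\omega)$. So, for any $t_0\in(0,\tau)$ and $k\geq2$, the map $(t,\omega)\mapsto F_t(\omega)$ is smooth from a neighbourhood of $(t_0,\omega_{t_0})$ in $\R\times X^k$ to $Y^k$.

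By Proposition \ref{contract} and the Implicit Function Theorem, there is a smooth curve $t\mapsto\hat\omega_t\in X^k$, defined near $t_0$, with $F_t(\hat\omega_t)=0$ and $\hat\omega_{t_0}=\omega_{t_0}$. The strict inequality $\|\hat\omega_t\|_X<\delta$, with the norm taken using $g_t$, holds at $t_0$ and hence nearby. Uniqueness gives $\hat\omega_t=\omega_t$ there. Thus $t\mapsto\omega_t$ is smooth into $C^{k,a}$ for every $k$, and $f_{\omega_t}(x)$ is smooth in $(t,x)$.

\emph{Convergence.} We now measure with $g$. Let $\xi$ be a smooth compactly supported 4-form on $M$. The submanifold $\Nt$ agrees with $N$, orientation included, outside subsets of volume $O(\rho^4)$. So $\int_{\Nt}\xi\to\int_N\xi$, and the volume of $\Nt$ is bounded. The homotopy $f_{\ell\omega_t}$, $\ell\in[0,1]$, moves points with speed $t|J\omega_t|_{g_t}=O(t)$. Its differential along $\Nt$ has norm at most $2$ by Lemma \ref{emb}. Stokes' Theorem therefore gives
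$$\int_{N'(t)}\xi-\int_{\Nt}\xi=O\Big(t\,\|d\xi\|_{C^0}\vol\big(\Nt\big)\Big)\longrightarrow0.$$
Hence $N'(t)\to N$ as currents.
\end{proof}

\end{document}
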